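\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\sql}{\sqrt{\lambda}}
\newcommand{\pa}{\partial}
\newcommand{\K}{\mathrm{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Collinear anomalous dimension at strong coupling\\[2mm]
from the 2-loop superstring\\[2mm] in dimensional regularization}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The IR poles of planar $\N=4$ SYM amplitudes in $D=4-2\eps$ are governed by the
cusp anomaly $f(\la)$ and the collinear anomalous dimension $g(\la)$. The first
is known exactly. For the second, only the classical string term has been
available at strong coupling. We show how to use dimensional regularization in
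string perturbation theory: $\la\,dg/d\la$ is fixed by the $O(\eps)$ term in the
free energy of a homogeneous 2d model. We compute this term at one and two loops
and verify that all logarithmic divergences cancel. The result is
\[
g=\frac{1-\ln2}{2\pi}\sql-\frac{2+\ln 2}{4\pi}\ln\la+g_0
-\frac{(2-\ln2)\K+3\ln2-\frac92\ln^22}{2\pi\sql}+O(\la^{-1}),
\]
where $\K$ is Catalan's constant. The constant $g_0$ receives contributions from
all values of the coupling and is not determined here. We also find the
corresponding terms for the light-like Wilson loop. The difference of the two
results agrees through two loops, up to the additive constant, with the virtual
scaling function obtained from the Bethe ansatz.
\end{abstract}

\section{Introduction}

In $D=4-2\eps$ dimensions, $\eps<0$, the singular part of the planar 4-gluon
amplitude is $[{\cal A}_{\rm div}(s){\cal A}_{\rm div}(t)]^2$, where \cite{ms,bds}
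\begin{equation}\label{div}
-\ln{\cal A}_{\rm div}(s)=\frac{f^{(-2)}(\la_s)}{8\eps^2}
+\frac{g^{(-1)}(\la_s)}{4\eps},\qquad
\la_s=\la\Big(\frac{\mu^2}{|s|}\Big)^{\eps},
\end{equation}
with $f=(\la\pa_\la)^2f^{(-2)}$ and $g=\la\pa_\la g^{(-1)}$. The function $f$
follows from the BES equation \cite{bes}. The first three terms of its
strong-coupling expansion,
\begin{equation}\label{f}
f(\la)=\frac1\pi\Big[\sql-3\ln2-\frac{\K}{\sql}+O(\la^{-1})\Big],
\end{equation}
have also been derived from the $AdS_5\times S^5$ superstring \cite{gkp,rt,grrtv}.

Much less is known about $g(\la)$. It has been computed through four loops at
weak coupling \cite{four} and has so far resisted an exact treatment (see
\cite{basso} for a recent account). At strong coupling the only term we know of
is the classical one of Alday and Maldacena \cite{am},
$g\simeq\frac{\sql}{2\pi}(1-\ln2)$. Dixon, Magnea and Sterman \cite{dms} wrote
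$g$ as an eikonal part $G_{\rm eik}$ plus the constant term in the large spin
expansion of the twist 2 anomalous dimension. The latter is given by the Bethe
ansatz \cite{fz,fgr}, but $G_{\rm eik}$ is again known at strong coupling only
classically \cite{alday}.

Kruczenski, Roiban, Tirziu and Tseytlin \cite{krtt} made an attempt to go
further. They showed that the null cusp surface is homogeneous, with free energy
density $f(\la)$, and computed its 1-loop determinant for $\eps\neq0$. They then
met three obstacles. The string tension runs to zero at the boundary, so $\eps$
does not regularize the loop corrections. The constant in \eqref{f} requires a
$\ln^2\la$ term in $f^{(-2)}$, which no fixed loop order supplies. Finally, the
4-cusp solution is not known for $\eps\ne0$, and it was unclear whether one cusp
can replace it in the quantum theory. A suggestion of Maldacena recorded in
\cite{krtt} accounts for the double pole by cutting off the surface at a fixed
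value of the running tension; the running coupling picture is developed in
\cite{am2}. Whether $g(\la)$ can be reached was left as an open question.

Here we answer this question and compute two new terms of $g(\la)$. In section 2
we start from the cutoff just mentioned and keep track of the $1/\eps$ terms on
the full 4-cusp surface. We find
\begin{equation}\label{master}
\la\frac{dg}{d\la}=\frac{1-\ln 2}{2}\,\la\frac{df}{d\la}+\frac12\,h(\la),
\end{equation}
where $f+\eps h+O(\eps^2)$ is the free energy density of an explicit
translation-invariant deformation of the null cusp sigma model. In section 3 we
compute
\begin{equation}\label{h}
h(\la)=\frac1{2\pi}\Big[-2-\ln2
+\frac{\K+3\ln2-\frac92\ln^22}{\sql}+O(\la^{-1})\Big].
\end{equation}
Integrating \eqref{master} gives our main result,
\begin{equation}\label{main}
\boxed{\;g=\frac{1-\ln2}{2\pi}\sql-\frac{2+\ln 2}{4\pi}\ln\la+g_0
-\frac{(2-\ln2)\K+3\ln2-\frac92\ln^22}{2\pi\sql}+O(\la^{-1})\;}
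\end{equation}
The 1-loop correction is thus a logarithm of the coupling. The number $g_0$ is
an integration constant.

In section 4 we apply the same method to the light-like Wilson loop and obtain
$G_{\rm eik}$ to the same order. The difference $g-G_{\rm eik}$ reproduces the
Bethe ansatz result of \cite{fz} through two loops. As far as we know, that
result had been compared with string theory only through one loop \cite{bftt,fz}.
Appendix A deals with the dilaton coupling, and appendix B contains the fermionic
traces and the integrals.

Our derivation is one in world-sheet perturbation theory, and it rests on two
standard inputs. One is the description of the regularized amplitude by a string
in the T-dual of the D$p$-brane background with $p=3-2\eps$ \cite{am}. The other
is the prescription for 2-loop Green--Schwarz (GS) integrals used to derive
\eqref{f} in \cite{rt,grrtv}, which we state in section 3.1. Corrections to the
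type II backgrounds begin at relative order $\alpha'^3$ and can affect only the
$O(\la^{-1})$ terms.

\section{Subleading IR pole from the 4-cusp surface:\\
reduction to a homogeneous world-sheet model}

\subsection{T-dual action and symmetries of the null cusp surface}

The T-dual background is the smeared D-instanton. The euclidean GS action in it
is \cite{kt,krtt}
\begin{align}
S&=T_\eps\int d^2\sigma\,z^{-\eps}\sqrt G
+\int d^2\sigma\,\pa_\tau\theta^T\,\mathbb X\,\pa_\sigma\theta
+\frac1{4\pi}\int d^2\sigma\sqrt{\hat G}\,\hat R\,\Phi ,\label{act}\\
(2\pi T_\eps)^2&=\la\,(4\pi^2\mu^2)^\eps\,e^{\gamma_E\eps}\,\Gamma(2+\eps),
\qquad \Phi=-(4+2\eps)\ln z+{\rm const}.\label{T}
\end{align}
Here $G_{ab}$ is induced from $z^{-2}(dy_D^2+dz^2)+d\Omega^2_{5+2\eps}$, and
$\hat G_{ab}=z^{-\eps}G_{ab}$. The spinor $\theta$ has 16 components and
\[
\mathbb X=y^0+y^1\beta+X^I\gamma_I .
\]
The eight $X^I$ are the remaining $y$'s and the Cartesian components of $z$. The
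nine matrices $\beta,\gamma_I$ are symmetric, anticommute, and square to 1. We
have integrated the fermionic term by parts and absorbed its coefficient into
$\theta$.

The $\theta^2$ term was derived for any $D$ in \cite{krtt}. There are no higher
terms, for the following reason. In this $\kappa$-gauge $\theta$ parametrizes the
orbit of the 16 unbroken supersymmetries. These anticommute with each other, so
they act as shifts of $\theta$ at fixed $y,z$. The components of the supermetric
and of the 3-form field strength are then independent of $\theta$, and the action
is fixed by its quadratic part.

For $\eps=0$, fermionic T-duality \cite{bm,brtw} maps \eqref{act} to the
$AdS_5\times S^5$ action in the gauge of \cite{rs}. It does not touch the bosons,
and its Jacobian cancels the term $-4\ln z$ in $\Phi$. After $\theta$ is
integrated out the theory is therefore invariant under the isometries of $AdS_5$
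(see appendix A).

Let $n=2-2\eps$. We parametrize the embedding coordinates of $AdS$ by
\begin{equation}
Z_0\pm Z_1=\sqrt{1+w^2}\,\cos\chi\;e^{\pm2\sigma},\quad
Z_5\pm Z_4=\sqrt{1+w^2}\,\sin\chi\;e^{\pm2\tau},\quad
\chi=\frac\pi4+i\phi,
\end{equation}
where $w_k$ are the other $n$ embedding coordinates. The factor $i$ is the usual
rotation of the time-like normal direction. With $7-n$ coordinates $Y_s$ on the
sphere, the metric is
\begin{align}
ds^2={}&(1+w^2)\big[2(1+i\sinh2\phi)\,d\tau^2+2(1-i\sinh2\phi)\,d\sigma^2
+d\phi^2\big]\nonumber\\
&+dw^2-\frac{(w\cdot dw)^2}{1+w^2}+dY^2+\frac{(Y\cdot dY)^2}{1-Y^2}.\label{met}
\end{align}
We use $\tau,\sigma$ as world-sheet coordinates. The null cusp surface is
$\phi=w=Y=0$. It has $G_{ab}=2\delta_{ab}$, and its free energy per unit
$d\tau d\sigma$ at $\eps=0$ is $f(\la)$ \cite{krtt}. It is invariant under shifts
of $\tau,\sigma$ and under the mirror rotation familiar from the Wilson loop OPE
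\cite{ope},
\begin{equation}
\R:\quad(\tau,\sigma,\phi,w_1)\to(\sigma,-\tau,-\phi,-w_1).
\end{equation}
This map acts on $Z$ with unit determinant. It lies in the complexified
$SO(2,4)$ and is a symmetry of the $\eps=0$ perturbation theory.

The 1-cusp and 4-cusp solutions are this same surface in different Poincar\'e
patches. For one cusp $1/z=Z_5-Z_4$. Denoting the classical value of $z$ by
$\bar z$, we have
\begin{equation}\label{psi}
\frac{\bar z}{z}=e^{\psi+\omega},\qquad
\psi=\tfrac12\ln\big[(1+w^2)\cosh2\phi\big],\qquad
\omega=\tfrac12\ln\tan\chi .
\end{equation}
Under $\R$ the function $\psi$ is even and $\omega$ is odd. For the 4-cusp
solution of \cite{am}, with $2\tau=u_1+u_2$ and $2\sigma=u_1-u_2$ in the notation
used there,
\begin{equation}\label{z4}
\frac1{\bar z}=\frac{2\cosh2\tau}{\sqrt{8\pi^2|s|}}
+\frac{2\cosh2\sigma}{\sqrt{8\pi^2|t|}}
\end{equation}
up to $s\leftrightarrow t$. The diagonals $|\tau|=|\sigma|$ divide the plane into
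four wedges. Inside each wedge one exponential dominates, and the geometry
approaches the 1-cusp geometry exponentially fast in the distance from the
diagonals.

\subsection{Expansion in $\eps$ at fixed running coupling}

Define the local coupling $\bar\la(\tau,\sigma)=(2\pi T_\eps)^2\bar z^{-2\eps}$.
In the wedges $|\tau|>|\sigma|$, eqs.\ \eqref{T} and \eqref{z4} give
\begin{equation}\label{run}
\bar\la=\la_*e^{4\eps|\tau|},\qquad
\la_*=\la_s\big[1+(1-\ln2)\eps+O(\eps^2)\big].
\end{equation}
The other two wedges have $s\to t$. We take $\eps\to0$ at fixed large $\la$, and
choose $\la_0$ with $1\ll\la_0<\la$. The inner region $\bar\la>\la_0$ is a square
with sides of order $1/|\eps|$, up to $O(1)$ changes of its boundary. The loop
expansion is valid throughout this region.

In the inner region we write
\[
T_\eps z^{-\eps}=\frac{\sqrt{\bar\la}}{2\pi}\Big(\frac{\bar z}{z}\Big)^{\eps}.
\]
We keep $\bar\la(\tau,\sigma)$ unexpanded, as a slowly varying source for the
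invariant operator $\sqrt G$. The remaining dependence on $\eps$ comes from
$(\bar z/z)^\eps$, from the $O(\eps)$ part of the dilaton, and from the numbers
of fields. It contains no large logarithm, so we treat it as a perturbation. The
effective action $\Gamma=-\ln Z$ then has a derivative expansion.\footnote{The
fields $\phi,w,\theta$ are massive. The $Y_s$ enter only through rotationally
invariant combinations, and they acquire a non-perturbative gap \cite{am2} which
stays fixed as $\eps\to0$. We check below that they cause no IR divergences
through two loops.}

At zeroth order in the perturbation the density is $f(\bar\la)$. This holds
everywhere, including on the diagonals, because the $\eps=0$ theory is
homogeneous. A correction linear in $\pa_a\bar\la$ would require an invariant
vector, which $\R$ forbids. Terms with two derivatives are $O(\eps^2)$.

At first order we need the expectation value of the perturbation in the $\eps=0$
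theory. No correction to the classical solution is required for this. In the
wedge $\tau<-|\sigma|$ we may use \eqref{psi}. The terms containing $\omega$ are
odd under $\R$, so their expectation value vanishes. The first-order density is
therefore the same as in the model obtained by the replacement
$(\bar z/z)^\eps\to e^{\eps\psi}$:
\begin{equation}\label{aux}
S_{\rm hom}=T\int d^2\sigma\,e^{\eps\psi}\sqrt G
+\int d^2\sigma\,\pa_\tau\theta^T\mathbb X\,\pa_\sigma\theta
+\frac{\eps}{2\pi}\int d^2\sigma\sqrt G\,R\,\psi,\qquad T=\frac{\sql}{2\pi}.
\end{equation}
It has $n=2-2\eps$ fields $w$ and $7-n$ fields $Y$. We have omitted the $-4\ln z$
part of the dilaton together with the local anomaly of the fermion determinant
that cancels it. The model \eqref{aux} is translation invariant, and we define
$h$ through its free energy density,
\begin{equation}
F(\la,\eps)=f(\la)+\eps\,h(\la)+O(\eps^2).
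\end{equation}
The other wedges give the same $h$.

Within an $O(1)$ distance of the diagonals the $O(\eps)$ density differs from
$\eps h$. These strips have area $O(1/\eps)$, so they change $\Gamma$ by $O(1)$.
The $O(\eps^2)$ terms integrated over the square also give $O(1)$. The poles of
$\Gamma_{\rm in}$ are thus a sum of four terms of the form
\begin{equation}\label{wedge}
\int_0^{\tau_0}2\tau\,d\tau\;F(\la_*e^{4\eps\tau},\eps)
=\frac1{8\eps^2}\int_{\la_0}^{\la_*}\frac{d\la'}{\la'}\,
\ln\frac{\la_*}{\la'}\;F(\la',\eps),
\end{equation}
where $\la_*e^{4\eps\tau_0}=\la_0$.

The loop expansion eventually fails in the outer region, but we need only its
dependence on $\la$. This region consists of four half-strips attached to the
sides of the square, and four corners. Translation along a side is a Lorentz
boost, which is an exact symmetry for any $D$. The profile of $\bar\la$ across
the side depends only on $\la_0$ and $\eps$. A half-strip therefore contributes
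its length, which is linear in $\ln\la$, times a function of $\la_0$ and $\eps$.
A corner is the neighbourhood of a single null edge. No invariant can be formed
from one null momentum, so by dimensional analysis a corner is independent of
$\la\mu^{2\eps}$. Hence $\Gamma_{\rm out}$ is linear in $\ln\la$. This is the
world-sheet form of soft and collinear factorization.

It follows that $(\la\pa_\la)^2$ removes both the outer region and the cutoff
$\la_0$. Acting on \eqref{wedge} it gives
\[
\frac{F(\la_*,\eps)}{8\eps^2}=\frac{f(\la_s)}{8\eps^2}
+\frac{(1-\ln2)\,\la_sf'(\la_s)+h(\la_s)}{8\eps}+O(1).
\]
Acting on \eqref{div} it gives $f/(8\eps^2)+\la_sg'(\la_s)/(4\eps)$. Comparing
the two we obtain \eqref{master}.

Since $\psi$ vanishes on the classical surface, $h$ starts at one loop, and
\eqref{master} reproduces the classical result of \cite{am}. A constant term in
$F$ gives $\ln^2\la$ in \eqref{wedge}, and it does so in both poles.

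\section{Strong-coupling corrections to $g(\la)$:\\
free energy of the homogeneous model}

\subsection{Fluctuation action and 1-loop correction}

Let
\[
\delta=\tfrac12\eps,\qquad \kappa=1+\delta,\qquad n=2-4\delta,\qquad
\Xi=(\phi,w_k,Y_s),\qquad U=w^2+2\phi^2 .
\]
The area element of \eqref{met} contains the overall factor
$(1+w^2)\cosh2\phi$, and $e^{\eps\psi}$ raises it to the power $\kappa$.
Expanding, $e^{\eps\psi}\sqrt G=2+L_2+L_3+L_4+\dots$, with
\begin{align}
L_2={}&\tfrac12(\pa\Xi)^2+2\kappa U,\qquad
L_3=-i\phi\big[(\pa_\tau\Xi)^2-(\pa_\sigma\Xi)^2\big],\label{L23}\\
L_4={}&\kappa^2U^2-\kappa\big[(w^2)^2+\tfrac83\phi^4\big]\nonumber\\
&+\tfrac12(\kappa U-4\phi^2)(\pa\Xi)^2-\tfrac12w^2\big[(\pa w)^2+(\pa Y)^2\big]
-\tfrac12(w\cdot\pa w)^2+\tfrac12(Y\cdot\pa Y)^2\nonumber\\
&+\tfrac1{16}\big[(\pa\Xi)^2\big]^2-\tfrac18(\pa_a\Xi\cdot\pa_b\Xi)^2.\label{L4}
\end{align}
The squared masses of $\phi,w,Y$ are $8\kappa,4\kappa,0$. The last term in
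\eqref{aux} starts at cubic order and has no factor of $T$, so it first
contributes at three loops.

In the 1-cusp patch
$\mathbb X=e^{2\tau}e^{\sigma\beta}(\xi^0+\xi^I\gamma_I)e^{\sigma\beta}$, where
\begin{equation}\label{xi}
\xi^0=\cot\chi,\qquad
\xi^I=\frac{(w_k,\;Y_s,\;\sqrt{1-Y^2})}{\sin\chi\,\sqrt{1+w^2}} .
\end{equation}
Setting $\theta=e^{-\tau-\sigma\beta}\vartheta$ gives
\begin{equation}\label{LF}
L_F=[(\pa_\tau-1)\vartheta]^T(\xi^0+\xi^I\gamma_I)(\pa_\sigma-\beta)\vartheta .
\end{equation}
This is linear in $\xi$ and has constant coefficients. On the background
$\xi^0=1$, $\xi^8=\sqrt2$ it describes eight fermions of squared mass 2
(appendix B).

The 1-loop density is
\begin{equation}
F_1=\frac12\int\frac{d^2p}{(2\pi)^2}\Big[\ln(p^2+8\kappa)+n\ln(p^2+4\kappa)
+(7-n)\ln p^2-8\ln(p^2+2)\Big].
\end{equation}
It is finite to the order we need, since $8\kappa+4n\kappa-16=O(\eps^2)$. Thus
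\begin{equation}\label{F1}
F_1=-\frac{8\kappa\ln4\kappa+4n\kappa\ln2\kappa}{8\pi}+O(\eps^2)
=-\frac{3\ln2}\pi-\eps\,\frac{2+\ln2}{2\pi}+O(\eps^2).
\end{equation}

This can be checked against \cite{krtt}, where the determinant was computed in
conformal gauge around the exact $\eps$-dependent 1-cusp solution. The
coefficient found there is $c_1=-12\ln2-4(1+2\ln2)\eps+\dots$, in coordinates in
which the boost angle carries an extra factor $\sqrt{1+\eps}$. In our
normalization it gives $c_1/(4\pi\sqrt{1+\eps})$, which agrees with \eqref{F1}.

At two loops we follow \cite{rt,grrtv}. All algebra and angular averaging is done
in two dimensions, loop momenta may be shifted, and integrals of polynomials are
set to zero. Every graph then reduces to the sunset integral
\begin{equation}\label{S}
S(M,m^2)=\int\frac{d^2k\,d^2k'}{(2\pi)^4}\,
\frac1{(k^2+m^2)(k'^2+m^2)((k-k')^2+M)}
\end{equation}
and to products of the logarithmically divergent tadpoles
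$I_A=\int\frac{d^2p}{(2\pi)^2}(p^2+m_A^2)^{-1}$, where $A=\phi,w,Y,F$.

\subsection{Bosonic 2-loop graphs}

We keep $\kappa$ and $n$ arbitrary here, because the result is used again in
section 4. Let $u=\langle U\rangle=nI_w+2I_\phi$, with factors of $1/T$
suppressed. For each field
$\langle\pa_a\Xi_A\pa_b\Xi_A\rangle=-\frac12\delta_{ab}m_A^2I_A$. The three lines
of \eqref{L4} then give, in order,
\begin{align*}
&\kappa^2(u^2+2nI_w^2+8I_\phi^2)-\kappa\big[(n^2+2n)I_w^2+8I_\phi^2\big],\\
&-2\kappa^2u^2+8\kappa uI_\phi+2\kappa n(n+1)I_w^2,\\
&-\kappa^2(2nI_w^2+8I_\phi^2).
\end{align*}
Their sum is
\begin{equation}\label{quart}
\langle L_4\rangle=-\kappa(\kappa-1)u^2+4\kappa I_\phi(I_\phi+nI_w).
\end{equation}

The tadpole of $L_3$ vanishes after angular averaging. For the sunset graphs we
write the momenta as complex numbers with $p+q+r=0$. The vertex factor
$q_0r_0-q_1r_1$ is then ${\rm Re}(qr)$, and its square averages to
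$\frac12|q|^2|r|^2$. A field $A\neq\phi$ therefore contributes
\begin{equation}\label{sunA}
\tfrac12m_A^4\,S(8\kappa,m_A^2)-m_A^2I_\phi I_A .
\end{equation}
This vanishes for $Y$. For each $w$ it equals
$4\kappa S(4,2)-4\kappa I_\phi I_w$.

The $\phi^3$ graph has numerator $\frac13[{\rm Re}(pq+qr+rp)]^2$. Its average is
\[
\tfrac16|pq+qr+rp|^2=\tfrac16\Big(\sum_iD_i^2-\sum_{i<j}D_iD_j\Big),
\]
where $D_i$ are the three inverse propagators. Since
$\int D_3/(D_1D_2)=-8\kappa I_\phi^2$, this graph gives $-4\kappa I_\phi^2$.

The tadpole products from the sunset graphs cancel the last term of
\eqref{quart}, and we are left with
\begin{equation}\label{F2B}
TF_{2B}=4n\kappa\,S(4,2)-\kappa(\kappa-1)\,u^2 .
\end{equation}

\subsection{Fermionic 2-loop graphs and cancellation of divergences}

The fermion loop with one insertion of a constant $\xi$ vanishes (appendix B).
So there are no tadpole graphs, and the terms in \eqref{xi} quadratic in the
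fluctuations do not contribute. Only the sunset graph with one boson and two
fermion lines remains.

For a boson of squared mass $M$ let $x_M=\frac12M-2$. We show in appendix B that
this graph contributes $-2J_\pm(M)$ to $TF_2$, where
\begin{equation}\label{J}
J_\pm(M)=(x_M\pm2)\Big[(2-x_M^2)\,S(M,2)
+\tfrac12x_M\,(I_F^2-2I_FI_M)\Big].
\end{equation}
The upper sign applies to $w$ and $Y$, and the lower sign to $\phi$. For $Y$ the
prefactor $x_M+2=M/2$ vanishes. The massless fields thus drop out of the 2-loop
result, which is IR finite.

For $w$ we have $x_M=2\delta$, and for $\phi$ we have $x_M=2+4\delta$. To first
order in $\delta$,
\begin{equation}\label{F2F}
TF_{2F}=-8n\kappa\,S(4\kappa,2)+16\delta\,S(8,2)
-16\delta\,I_F(I_F-I_w-I_\phi).
\end{equation}
The last term of \eqref{F2B} is $-4\delta(I_\phi+I_w)^2$ to this order. The
tadpole terms of \eqref{F2B} and \eqref{F2F} add up to a square,
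\begin{equation}\label{square}
-4\delta\,(I_\phi+I_w-2I_F)^2=-4\delta\Big(\frac{3\ln2}{4\pi}\Big)^2 .
\end{equation}
Both the double and the single logarithmic divergences have cancelled. At order
$\eps$ neither the bosonic nor the fermionic graphs are finite by themselves, so
this is a test of the deformation \eqref{aux}.

The sunset integrals are evaluated in appendix B:
\begin{equation}\label{Sval}
S(4\kappa,2)=\frac{\K-\frac12\delta\ln2+O(\delta^2)}{16\pi^2},\qquad
S(8,2)=\frac{\ln2}{16\pi^2}.
\end{equation}
Using $n\kappa=2-2\delta+O(\delta^2)$ we find
\[
16\pi^2\,TF_2=-4n\kappa\K+(8+16)\,\delta\ln2-36\,\delta\ln^22+O(\delta^2),
\]
that is,
\begin{equation}\label{F2}
F_2=\frac1{\pi\sql}\Big[-\K
+\frac\eps2\Big(\K+3\ln2-\frac92\ln^22\Big)+O(\eps^2)\Big].
\end{equation}
At $\eps=0$ we recover the 2-loop term of \eqref{f}, with the same split
$\K-2\K$ between bosons and fermions as in \cite{rt}. The $O(\eps)$ terms of
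\eqref{F1} and \eqref{F2} give \eqref{h}, and hence \eqref{main}.

\section{Light-like Wilson loop at two loops:\\
comparison with the Bethe ansatz}

For $\N=4$ SYM the relation of \cite{dms} reads
\begin{equation}\label{dms}
g-G_{\rm eik}=-B_2 ,
\end{equation}
where $f(\ln S+\gamma_E)+B_2$ is the twist 2 anomalous dimension at large spin
$S$. Following \cite{alday}, we identify $G_{\rm eik}$ with the subleading UV
pole of the light-like 4-cusp Wilson loop in $D$ dimensions. It is defined by
\eqref{div} with $\eps>0$, $g\to G_{\rm eik}$, and $\la_s$ replaced by
$\la_x=\la(\frac14e^{2\gamma_E}\mu^2x^2)^\eps$. Here $x^2$ is the squared length
of a diagonal of the contour. We now extend the classical test of \eqref{dms} in
\cite{alday} by two loop orders.

\subsection{Expansion in the D$p$-brane background}

The Wilson loop is computed before T-duality, in the metric
$H^{-1/2}dx^2+H^{1/2}(dr^2+r^2d\Omega^2)$. Here $H=\Lambda r^{-4-2\eps}$ and
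$\Lambda=(2\pi T_\eps)^2$. In terms of $\zeta=\sqrt\Lambda\,r^{-1-\eps}/(1+\eps)$,
\begin{equation}
ds^2=\sqrt{\la_W}\Big[\frac{dx^2+d\zeta^2}{\zeta^2}+(1+\eps)^2d\Omega^2\Big],
\qquad
\la_W=(\Lambda\zeta^{2\eps})^{\frac1{1+\eps}}\big[1-4\eps+O(\eps^2)\big].
\end{equation}
In a wedge $\bar\zeta^2=2x^2e^{-4|\tau|}$, so that
\[
\Lambda\bar\zeta^{2\eps}=\la_x\,e^{-4\eps|\tau|}
\big[1+(1+\ln32\pi^2-2\gamma_E)\eps+O(\eps^2)\big].
\]
We choose a $\kappa$-gauge adapted to the tangent plane of the surface. The
$\eps=0$ action is then homogeneous and $\R$-invariant, and the argument of
section 2.2 applies. It gives
\begin{equation}\label{masterW}
\la\frac{dG_{\rm eik}}{d\la}
=\frac12\Big(\ln\frac{32\pi^2}\la-3-2\gamma_E\Big)\la\frac{df}{d\la}
+\frac12\,h_W .
\end{equation}
The classical term agrees with \cite{alday}.

The function $h_W$ is the $O(\eps)$ free energy density of a homogeneous model
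with Weyl factor $e^{-\eps\psi}$. Its bosonic part is that of section 3 with
$\kappa=1-\delta$ and $n=2-4\delta$. The change in the radius of the sphere
affects only the $Y^4$ vertex, which does not contribute.

In this gauge the quadratic GS action describes eight 2d Majorana fermions
coupled to the induced metric and to the normal connection (cf.\ \cite{dgt}). The
Weyl factor is removed by rescaling them. The RR field strength is proportional
to the volume form of $AdS_{p+2}$. The mass term is therefore independent of
$\phi$ and $w$, and it commutes with rotations of the normals inside $AdS$. The
mass is $\frac14|H'|H^{-5/4}$, or $(2+\eps)/(2+2\eps)$ in units of the $AdS$
radius. In the coordinates $\tau,\sigma$ this means $m^2=2(1-\eps)+O(\eps^2)$.

All squared masses are thus those of section 3.1 multiplied by $1-\eps$, and
\begin{equation}\label{F1W}
F_1^W=(1-\eps)F_1+O(\eps^2).
\end{equation}

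\subsection{2-loop correction}

The coefficients of the fermionic sunset integrals are determined by the vertices
at $k^2=k'^2=-m^2$. There a mass insertion $\delta m$ of momentum $p$ gives the
bubble numerator $2(p^2+4m^2)\,\delta m^2$. An insertion of $\delta m$ times the
2d chirality matrix gives $-2p^2\,\delta m^2$.

At linear order $\phi$ deforms only the induced metric. Up to a
reparametrization this is a Weyl transformation, equivalent to
$\delta m=-im\phi\,(p_0^2-p_1^2)/p^2$. A field $w_k$ induces only the normal
connection $i(\pa_\tau w_k,-\pa_\sigma w_k)$, under which the fermions have
charges $\pm\frac12$. A chiral rotation turns it into a chiral mass with
$\delta m^2=-4m^2w_k^2\,p_0^2p_1^2/p^4$. The numerators are therefore
\begin{equation}\label{cov}
\phi:\ \ -2m^2(p^2+4m^2)\frac{(p_0^2-p_1^2)^2}{p^4},\qquad\qquad
w_k:\ \ 8m^2\,\frac{p_0^2p_1^2}{p^2}.
\end{equation}
After angular averaging they give $m^2(M-4m^2)S(M,m^2)$ and $-m^2MS(M,m^2)$,
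respectively. The $Y_s$ are derivatively coupled, so their sunset coefficient
vanishes at $M=0$. The mass ratios are the same as in section 3, and
\eqref{Sval} applies.

The tadpole products form a quadratic form in $I_\phi,I_w,I_F$. Its part without
$I_F$ is $+4\delta(I_\phi+I_w)^2$, by \eqref{F2B}. To fix the rest we use the
1-loop finiteness of the GS string in a supergravity background. Unlike in
section 3, finiteness is an input here. The divergence that multiplies $I_A$ is
that of the on-shell self-energy of the field $A$, and each of these must vanish.
The quadratic form is then invariant under a common shift of all $I_A$, so it
equals $4\delta(I_\phi+I_w-2I_F)^2$.

Adding the bosonic sunset, the two fermionic sunsets and the tadpole products,
\[
16\pi^2\,TF_2^W=4n\kappa\K-8n\kappa\big(\K-\tfrac12\delta\ln2\big)
+16\delta\ln2+36\delta\ln^22+O(\delta^2),
\]
where now $n\kappa=2-6\delta+O(\delta^2)$. Together with \eqref{F1W} this gives
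\begin{equation}\label{hW}
h_W=\frac1{2\pi}\Big[-2+5\ln2
+\frac{3\K+3\ln2+\frac92\ln^22}{\sql}+O(\la^{-1})\Big].
\end{equation}

\subsection{The virtual scaling function and remaining problems}

Subtracting \eqref{masterW} from \eqref{master},
\begin{equation}\label{diff}
\la\frac{d}{d\la}(g-G_{\rm eik})
=\Big(\ln\frac{\sql}{8\pi}+2+\gamma_E\Big)\la\frac{df}{d\la}
-\frac{3\ln2}{2\pi}-\frac{\K+\frac92\ln^22}{2\pi\sql}+O(\la^{-1}).
\end{equation}
By \eqref{f}, the last two terms are the expansion of
$\la f'\ln(\pi f/\sql)$. Hence
\begin{equation}\label{Bstring}
g-G_{\rm eik}=f\Big(\ln\frac f8+1+\gamma_E\Big)+{\rm const}+O(\la^{-1}).
\end{equation}

The Bethe ansatz result, eq.\ (26) of \cite{fz}, is
\begin{equation}
-B_2=f\Big(\ln\frac{\rm g}2+\gamma_E\Big)+4{\rm g}+1-\frac{\K}{2\pi^2{\rm g}}
+O({\rm g}^{-2}),\qquad {\rm g}=\frac{\sql-3\ln2}{4\pi}.
\end{equation}
Since $f=4{\rm g}-\K/(4\pi^2{\rm g})+O({\rm g}^{-2})$, this is exactly
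\eqref{Bstring} with the constant equal to 1. At two loops the agreement involves
three separate numbers in $h-h_W$: the coefficient of $\K$, the coefficient of
$\ln^22$, and the vanishing coefficient of $\ln2$.

This comparison tests only the difference $h-h_W$. The 1-loop term of $h$ was
checked separately in section 3.1. The 2-loop term $3\ln2$ is common to $h$ and
$h_W$. It was obtained in two different $\kappa$-gauges, but with the same
prescription for the integrals.

We have not determined $g_0$. Because $g(0)=0$, eq.\ \eqref{master} expresses it
through $\int_0^\la h\,d\la'/\la'$, and the asymptotic series of $h$ does not fix
the constant term of this integral. Finding $g_0$ by this route requires the free
energy of \eqref{aux} at finite coupling. We do not know whether integrability
can provide it.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
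\section*{Appendix A: Dilaton coupling and the edges of the 4-cusp surface}

The $SO(2,4)$ symmetry of \eqref{act} at $\eps=0$ can be seen as follows
\cite{bm,brtw}. Split $\theta$ according to 4d chirality and dualize one half.
This acts on the blocks of $\mathbb X$ as
\begin{equation}
\begin{pmatrix}a&b\\ b^T&d\end{pmatrix}\to
\begin{pmatrix}a-bd^{-1}b^T&bd^{-1}\\ d^{-1}b^T&-d^{-1}\end{pmatrix},
\end{equation}
where $a,d$ are linear in the components of $z$ and $b$ is linear in $y$. The new
blocks are the $S^5$ unit vector times $(z^2+y^2)/z$, $y/z$ and $1/z$. These are
the embedding coordinates of $AdS_5$. The Jacobian shifts $\Phi$ by $+4\ln z$
\cite{bm}.

This shift matters for the $1/\eps$ pole, so we check the cancellation directly
at one loop. We have $\sqrt{\hat G}\hat R=\sqrt G\,(R+\eps\Delta\ln z)$, so the
dilaton term in \eqref{act} contains
\begin{equation}\label{FT}
-\frac\eps\pi\int d^2\sigma\sqrt G\,\ln z\;\Delta\ln z .
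\end{equation}
On the 4-cusp surface $\Delta\ln\bar z$ is of order 1 along the diagonals. Their
length and the value of $\ln\bar z$ are both of order $1/\eps$. By itself
\eqref{FT} would therefore change the $\ln\la$ term in \eqref{main}.

The fermionic operator in \eqref{act} is the Dirac operator of a surface in flat
10d space, with mass equal to half the mean curvature. For a minimal surface in
$AdS$, measured with $G$, this gives
\[
m^2=(\nabla\ln z)^2-1=1+\Delta\ln z,
\]
where we used $\Delta z^{-1}=2z^{-1}$. A cutoff $\Lambda_{\rm UV}^2$ defined with
the string-frame metric $\hat G$ is $\Lambda_{\rm UV}^2z^{-\eps}$ with respect to
$G$. The eight fermions thus contribute
$-\frac1\pi\int\sqrt G\,m^2\ln(\Lambda_{\rm UV}^2z^{-\eps})$. The 1 in $m^2$
cancels against the bosons. The rest is a total derivative plus the negative of
\eqref{FT}, as required.

\renewcommand{\theequation}{B.\arabic{equation}}
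\setcounter{equation}{0}
\section*{Appendix B: Fermionic traces and 2-loop integrals}

\paragraph{Vertices.}
For fermion momenta $k,k'$ let
\[
p=k'-k,\quad P=k+k',\quad x=k\cdot k',\quad v=k_0'k_1-k_0k_1',\quad A=v-iP_1 .
\]
The antisymmetrized kernel of \eqref{LF} is
\begin{equation}\label{ker}
\xi^0\,(A+iP_0\beta)+\xi^I\gamma_I\big[A+(2+ip_0)\beta\big].
\end{equation}
At linear order $\delta\xi^0=-2i\phi$, $\delta\xi^8=-\sqrt2\,i\phi$, and
$\delta\xi^i=\sqrt2\,(w,Y)^i$ for the other seven directions.

Redefine $\vartheta\to(\sqrt2+\gamma_8)^{-1/2}\vartheta$ and introduce
$\vec\rho=(\beta,-\gamma_8,-i\gamma_8\beta)$. These matrices obey the Pauli
algebra. Each $\gamma_i$ anticommutes with $\rho_1,\rho_2$ and commutes with
$\rho_3$. The kinetic operator and the vertices become
\begin{align}
{\cal K}(k)&=2i\,(k_0\rho_1+k_1\rho_2+\sqrt2\rho_3),\qquad
{\cal K}^2=-4D_k,\quad D_k=k^2+2,\nonumber\\
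V_i(k',k)&=\sqrt2\,\gamma_i\big[A+(2+ip_0)(\sqrt2\rho_1+i\rho_3)\big],\\
V_\phi(k',k)&=-\sqrt2\,i\big[A+i\sqrt2P_0\rho_1+i(2+ip_0)\rho_3\big].\nonumber
\end{align}
The fermions contribute $-\frac12{\rm Tr}\ln({\cal K}+V)$ to $\Gamma$. A single
insertion of constant $\xi^0$ or $\xi^8$ in \eqref{ker} gives an integrand
proportional to $(k_0^2-k_1^2)/D_k$ or $(k_1^2+1)/D_k$. These average to $0$ and
$\frac12$, so both integrals vanish. For $\xi^i$ the trace is zero.

\paragraph{Traces.}
Write the second-order term as
\[
\tfrac14\tr\big[{\cal K}^{-1}(k)V(k,k'){\cal K}^{-1}(k')V(k',k)\big]
=-\frac{2\N_\pm}{D_kD_{k'}},
\]
with $+$ for $V_i$ and $-$ for $V_\phi$. The Pauli traces give
\begin{align}
\N_+={}&(v^2+P_1^2)(x-2)+4v^2+8P_1^2+2vp_0P_1
+(4+p_0^2)(2-3x+4k_0k_0'),\nonumber\\
\N_-={}&(x+2)(v^2+P_1^2-2P_0^2-p_0^2-4)+4v^2-2v(p_0P_1-2p_1P_0)\nonumber\\
&+4\,(k_0k_0'P_0^2+2P_0^2+p_0^2+4).\label{Nfull}
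\end{align}
For $k^2=k'^2=-2$ these reduce to
\begin{equation}
\N_+=\frac{p^2(p^2+4)^2}8-\frac{8p_0^2p_1^2}{p^2},\qquad
\N_-=\frac{p^2(p^2+8)^2}8+2(p^2+8)\frac{(p_0^2-p_1^2)^2}{p^4}.
\end{equation}
This provides two checks. First, both expressions are symmetric under
$p_0\leftrightarrow p_1$, as $\R$ requires, although \eqref{LF} has no such
manifest symmetry. Second, $-2\N_\pm$ agree with \eqref{cov} at $m^2=2$, up to
terms with a double zero on the bosonic mass shell. Eq.\ \eqref{cov} was derived
in a different $\kappa$-gauge and duality frame.

Averaging over a common rotation of $k$ and $k'$ replaces $P_0^2$ and $P_1^2$ by
$\frac12P^2$, $p_0^2$ by $\frac12p^2$, and $k_0k_0'$ by $\frac12x$. It also gives
\[
p_0P_1\to v,\quad p_1P_0\to-v,\quad
p_0^2k_0k_0'\to\tfrac18(3p^2x-2v^2),\quad
P_0^2k_0k_0'\to\tfrac18(3P^2x+2v^2).
\]
Using $P^2=p^2+4x$, eq.\ \eqref{Nfull} becomes
\begin{equation}\label{Nav}
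\N_+\to v^2(x+3)+p^2\big(\tfrac12x+4\big)+2(x+2)^2,\qquad
\N_-\to\N_++2(x^2-v^2).
\end{equation}

\paragraph{Reduction.}
We need $J_\pm=\int\N_\pm/[D_kD_{k'}(p^2+M)]$. Since $v^2=k^2k'^2-x^2$, the
numerators are polynomials in the three denominators. Terms that cancel two
denominators vanish. Three kinds of terms remain.

(i) When all three denominators vanish, $x=x_M$ and $\N_\pm$ takes the value
$\N_\pm^0=(x_M\pm2)(2-x_M^2)$. This is the coefficient of $S(M,2)$.

(ii) For $k^2=k'^2=-2$ we have $\N_\pm=(x\pm2)(2-x^2)$ and $p^2+M=2(x_M-x)$.
Averaging over the angle between $k$ and $k'$ gives $\langle x\rangle=0$ and
$\langle x^2\rangle=2$. The coefficient of $I_F^2$ is
\[
\Big\langle\frac{\N_\pm-\N_\pm^0}{2(x_M-x)}\Big\rangle=\tfrac12x_M(x_M\pm2).
\]

(iii) For $k^2=-2$ and $p^2=-M$ we have $D_{k'}=2(x-x_M)$ and
$v^2=4-x^2-4(x-x_M)$. Then \eqref{Nav} gives
\begin{align*}
\frac{\N_+-\N_+^0}{x-x_M}&=-(x^2+xx_M+x_M^2)-5x-2x_M-2,\\
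\frac{\N_--\N_-^0}{x-x_M}&=\frac{\N_+-\N_+^0}{x-x_M}+4(x+x_M)+8 .
\end{align*}
Averaging over the angle between $k$ and $p$ gives $\langle x\rangle=-2$ and
$\langle x^2\rangle=8+2x_M$. Including the equal term with $k\leftrightarrow k'$,
the coefficient of $I_FI_M$ is $-x_M(x_M\pm2)$.

Together these give \eqref{J}.

\paragraph{The sunset integral.}
This integral is standard \cite{dt}. Let $M=2m^2(1-\cos\alpha)$. Combining the
two equal-mass propagators in \eqref{S} with Feynman parameter $1/(1+t)$ gives
\[
16\pi^2m^2S=\int_0^\infty dt\;
\frac{2\ln(1+t)-\ln t-\ln(2-2\cos\alpha)}{t^2+2t\cos\alpha+1}.
\]
Integration by parts in $t$ shows that
$\pa_\alpha(16\pi^2m^2S\sin\alpha)=-\ln(2-2\cos\alpha)$. Therefore
\begin{equation}
S(M,m^2)=\frac{{\rm Cl}_2(\alpha)}{8\pi^2m^2\sin\alpha},\qquad
{\rm Cl}_2(\alpha)=-\int_0^\alpha d\alpha'\,\ln\Big(2\sin\frac{\alpha'}2\Big).
\end{equation}
Since ${\rm Cl}_2(\frac\pi2)=\K$, setting $\alpha=\frac\pi2+\delta+O(\delta^3)$
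and taking $\alpha\to\pi$ gives the two values in \eqref{Sval}.

\end{document}
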